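\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\bP{\mathbb P}\def\bE{\mathbb E}\def\bZ{\mathbf Z}
\def\sA{\mathcal A}\def\sD{\mathcal D}\def\sE{\mathcal E}\def\sF{\mathcal F}
\def\sG{\mathcal G}\def\sH{\mathcal H}\def\sL{\mathcal L}\def\sM{\mathcal M}
\def\sN{\mathcal N}\def\sR{\mathcal R}\def\sS{\mathcal S}\def\sX{\mathcal X}\def\sY{\mathcal Y}
\def\eps{\varepsilon}\def\lam{\lambda}\def\1{\mathbf 1}
\def\Lip{\mathrm{Lip}}\def\Var{\mathrm{Var}}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\title{\Large\bf Local limit theorems without homogeneity\\ for reflected diffusions with jumps}
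\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the large time asymptotics of the heat kernel $q_t(x,y)$ of a symmetric reflected diffusion with jumps on an unbounded inner uniform domain in a Harnack-type Dirichlet space. No periodicity, stationarity or convergence of the coefficients is assumed, so there is in general no scaling limit. We show that $q_t$ is nevertheless asymptotic, uniformly in the starting point, to the heat kernel $p^a_t$ of a single reflected diffusion with no jumps and a scalar conductivity $a$, if and only if the jumping kernel satisfies a Lindeberg condition. For jumps with stretched exponential or lighter tails, the convergence has an algebraic rate,
$$|q_t(x,y)-p^a_t(x,y)|\le Ct^{-\sigma}/V(x,\sqrt t),$$
and the off-diagonal exponents of the two kernels agree to leading order throughout the Gaussian regime. The results hold for general symmetric Markov kernels. In particular, every deterministic uniformly elliptic conductance model on $\mathbb Z^d$ satisfies a local limit theorem, with an algebraic rate, relative to one operator $\frac12\nabla\cdot a\nabla$ on $\R^d$.

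\medskip
\noindent\textbf{Keywords:} reflected diffusions with jumps; local limit theorem; Lindeberg condition; inner uniform domain; $G$-convergence

\medskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification:} Primary 60J35, 60J76, 60F05; Secondary 31C25, 35B27.
\end{abstract}

\section{Introduction and setup}

Let $(\sE^0,\sF^0)$ be a Harnack-type Dirichlet form on $L^2(E;m)$ in the sense of \cite{GS}. Thus it is regular and strongly local, its intrinsic metric is complete and induces the topology of $E$, and volume doubling and the Poincar\'e inequality hold. We suppose that it has a carr\'e du champ $\Gamma_0$. Let $D\subset E$ be an unbounded inner uniform domain, possibly $E$ itself. This means that, with $\rho$ the length metric of $D$, any $x,y\in D$ are joined in $D$ by a curve of length at most $C\rho(x,y)$, each point $z$ of which has distance at least $c\rho(x,z)\rho(z,y)/\rho(x,y)$ from $\partial D$.

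Write $X$ for the completion of $(D,\rho)$, $B(x,r)$ for its balls, and $V(x,r)=m(B(x,r)\cap D)$. Gyrya and Saloff-Coste \cite{GS} proved that the reflected form $\frac12\int_D\Gamma_0(u,u)\,dm$, whose domain we call $\sF$, is again of Harnack type on $(X,\rho,m)$.

By a \emph{conductivity} we mean a Borel function $a$ on $X$ bounded between two positive constants. The form $\frac12\int_Da\,\Gamma_0(u,u)\,dm$ on $\sF$ defines a reflected diffusion. By \cite{St}, its heat kernel $p^a$ satisfies
\begin{equation}\label{gauss}
\frac{c\,e^{-C\rho(x,y)^2/t}}{V(x,\sqrt t)}\le p^a_t(x,y)\le\frac{C\,e^{-c\rho(x,y)^2/t}}{V(x,\sqrt t)}.
\end{equation}
Reflected diffusions with jumps correspond to the forms
\begin{equation}\label{form}
\sE(u,u)=\frac12\int_D\Gamma_0(u,u)\,dm+\frac12\iint_{D\times D}(u(x)-u(y))^2J(x,y)\,m(dx)\,m(dy),\qquad u\in\sF,
\end{equation}
where $J\ge0$ is symmetric and measurable. Fix an increasing function $\phi$ with $\phi(1)=1$ and $c(R/r)^{\alpha_*}\le\phi(R)/\phi(r)\le C(R/r)^{\alpha^*}$ for $r<R$, where $0<\alpha_*\le\alpha^*<2$. We abbreviate $\rho(x,y)$ to $\rho$ and put
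$$\eta_r(x):=\int_{\{\rho>r\}}\rho^2J(x,y)\,m(dy).$$

\begin{definition}
We consider the following conditions on $J$.
\begin{description}
\item{$({\bf J}_{0_+})$} $J\le C/(V(x,\rho)\phi(\rho))$ for $\rho\le1$, $J\le C/(V(x,\rho)\rho^2)$ for $\rho>1$, and $\eta_1$ is bounded.
\item{$({\bf J}_\beta)$} $J\le Ce^{-c\rho^\beta}/(V(x,\rho)\phi(\rho))$. Here $\beta>0$; this implies $({\bf J}_{0_+})$.
\item{$({\bf L})$} (Lindeberg condition) $\displaystyle\lim_{r\to\infty}\sup_{x\in X}\frac1{V(x,r)}\int_{B(x,r)}\eta_r\,dm=0$.
\end{description}
\end{definition}

\begin{definition}
A \emph{symmetric Markov kernel} is a Borel function $q_t(x,y)\ge0$, $t>0$, that is symmetric in $(x,y)$, has integral one in $y$, and satisfies the Chapman--Kolmogorov equation. We consider the following conditions, for all $t$ larger than some $t_0\ge1$.
\begin{description}
\item{(U)} $q_t(x,y)\le C/V(x,\sqrt t)$.
\item{(N)} $q_t(x,y)\ge c/V(x,\sqrt t)$ whenever $\rho\le c\sqrt t$.
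\item{(T)} $\displaystyle\lim_{M\to\infty}\limsup_{t\to\infty}\sup_x\frac1t\int_{\{\rho>M\sqrt t\}}\rho^2q_t(x,y)\,m(dy)=0$.
\item{(E$_\gamma$)} $q_t(x,y)\le C\exp\big(-c\,(\frac{\rho^2}t\wedge\rho^\gamma)\big)/V(x,\sqrt t)$. Here $\gamma\in(0,1]$; this implies (U) and (T).
\end{description}
\end{definition}

Our starting point is the following result of Chen, Kim, Kumagai and Wang \cite[Theorems 1.5 and 4.4, Proposition 3.3]{CKKW}.

\begin{theorem}\label{T:known}
Under $({\bf J}_{0_+})$, the form \eqref{form} defines a conservative Feller process $Y$ on $X$. It has a continuous transition density $q$, which satisfies {\rm(U)} and {\rm(N)} for all $t>0$, and
\begin{equation}\label{poly}
q_t(x,y)\le\frac{Ce^{-c\rho^2/t}}{V(x,\sqrt t)}+\frac{Ct}{V(x,\rho)\rho^2}\qquad\hbox{for }\rho\ge1.
\end{equation}
Under $({\bf J}_\beta)$, it satisfies {\rm(E$_\gamma$)} for $t>1$ with $\gamma=\beta\wedge1$.
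\end{theorem}

These bounds and the lower bounds of \cite{CKKW} say that $Y$ resembles a diffusion at large times, up to constant factors both in front of the exponential and inside it. We ask whether $Y$ \emph{is} asymptotically a diffusion. One cannot expect convergence under scaling, since both the space and $J$ may look different at different places and scales. We show that one fixed diffusion accompanies $Y$ at all of them. Define
$$\Delta_t(p,q):=\sup_{x\in X}\int_X\Big(1+\frac{\rho^2}t\Big)|p_t(x,y)-q_t(x,y)|\,m(dy).$$

\begin{theorem}\label{T:LF}
{\rm(The Lindeberg--Feller theorem.)} Assume $({\bf J}_{0_+})$. There is a conductivity $a$ with
\begin{equation}\label{TV}
\lim_{t\to\infty}\Delta_t(p^a,q)=0
\end{equation}
if and only if $({\bf L})$ holds. In that case $a$ can be chosen so that, in addition,
\begin{equation}\label{ratio}
\lim_{t\to\infty}\ \sup_{\rho(x,y)\le M\sqrt t}\Big|\frac{q_t(x,y)}{p^a_t(x,y)}-1\Big|=0\qquad\hbox{for every }M.
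\end{equation}
\end{theorem}

\begin{corollary}\label{C:green}
Assume $({\bf J}_{0_+})$ and $({\bf L})$, and that $Y$ is transient. The ratio of the Green functions of $q$ and $p^a$ at $(x,y)$ tends to $1$ uniformly as $\rho(x,y)\to\infty$.
\end{corollary}

The main result of the paper is the following quantitative statement.

\begin{theorem}\label{T:main}
Assume $({\bf J}_\beta)$ and let $\gamma=\beta\wedge1$. There are a conductivity $a$ and constants $\sigma,c,C>0$ such that, for all $t\ge2$ and $x,y\in X$,
\begin{equation}\label{rate}
|q_t(x,y)-p^a_t(x,y)|\le\frac{Ct^{-\sigma}}{V(x,\sqrt t)}\exp\Big(-c\Big(\frac{\rho^2}t\wedge\rho^\gamma\Big)\Big).
\end{equation}
Moreover, for every $\eps>0$ there is $T$ such that
\begin{equation}\label{expo}
\Big|\log\frac{q_t(x,y)}{p^a_t(x,y)}\Big|\le\eps\Big(1+\frac{\rho^2}t\Big)\qquad\hbox{whenever }t\ge T(1\vee\rho)^{2-\gamma}.
\end{equation}
\end{theorem}

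Both theorems come from one about general kernels.

\begin{theorem}\label{T:gen}
Let $q$ be a symmetric Markov kernel on $X$ satisfying {\rm(U)}.
\begin{itemize}
\item[\rm(i)] There is a conductivity for which \eqref{TV} and \eqref{ratio} hold if and only if $q$ satisfies {\rm(N)} and {\rm(T)}.
\item[\rm(ii)] If $q$ satisfies {\rm(N)} and {\rm(E$_\gamma$)}, there is a conductivity for which \eqref{rate} holds for $t\ge t_0$ and \eqref{expo} holds.
\end{itemize}
\end{theorem}

Theorem \ref{T:main} is immediate from Theorems \ref{T:known} and \ref{T:gen}(ii).

\begin{remark}
\begin{itemize}
\item[(i)] In the model case, $D\subset\R^d$ and $Y$ is generated by $\frac12\nabla\cdot A(x)\nabla$ plus a jump part, with $A$ measurable and uniformly elliptic. Theorem \ref{T:gen} applies with the Laplacian as the reference operator. So the accompanying diffusion can be taken isotropic, with generator $\frac12\nabla\cdot a\nabla$ and Neumann boundary condition.

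\item[(ii)] Consider the continuous time walk on $\mathbb Z^d$ with arbitrary symmetric nearest neighbour rates in $[\Lambda^{-1},\Lambda]$. Extended to be constant on unit cubes, its kernel satisfies (N) and (E$_1$) on $\R^d$ by \cite{De,SZ}. Hence \eqref{rate} and \eqref{expo} hold. To our knowledge this is new even for $d=2$. Likewise, if two Harnack-type spaces are related by a measure preserving Borel isomorphism that is a rough isometry, each reproduces the large time behaviour of the other after a bounded scalar change of conductivity.

\item[(iii)] The power $2-\gamma$ in \eqref{expo} is optimal. If $J$ satisfies the lower bound matching $({\bf J}_\beta)$, then \cite[Theorem 1.6]{CKKW} and \eqref{gauss} give $\log(q_t/p_t^a)\ge c\rho^2/t$ for $t=\eps\rho^{2-\gamma}$, with $\eps$ small and $\rho$ large. The conductivity $a$ is not unique, and our $\sigma$ is not explicit. Spaces with sub-Gaussian scaling are not treated here.

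\item[(iv)] Two-sided bounds for diffusions with jumps, including the recent \cite{CDW} for polynomial tails, have different constants above and below. The limit theorems we know assume some homogeneity. The works \cite{SZ,BK,CL} require the convergence of an effective diffusion matrix. Homogenization requires periodicity, stationarity or an averaging property; see \cite{AK,Bi}. For arbitrary coefficients, \cite{GP} gives effective kernels that are non-local and attached to one scale. The closest antecedent of our work is the theorem of Marino and Spagnolo \cite{MS} that isotropic operators on $\R^d$ are $G$-dense among symmetric uniformly elliptic ones. That theorem concerns local operators, has no rate, and uses a different coefficient for each accuracy.
\end{itemize}
\end{remark}

The proof has three ingredients.
\begin{itemize}
\item We extend the Marino--Spagnolo theorem to all doubling spaces with a Poincar\'e inequality, since any scaling limit of $X$ may occur. As in the classical theory of laminates and the div-curl lemma \cite{Ta}, we let the conductivity oscillate across the level sets of a function. The usual computation differentiates along these level sets, which is not possible here. We average over the frequency instead, in the spirit of Wiener's lemma, and obtain the lamination formula along a sequence of frequencies.
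\item Closeness of two Markov kernels at one time, uniformly in space, implies closeness at all larger scales. Corrections made at successive scales can therefore be multiplied together to give a single conductivity.
\item For the rate we use a Newton scheme. An error $\delta$ is cancelled by the second order effect of rank-one oscillations of amplitude $\sqrt\delta$, a device reminiscent of \cite{Na}. Their first order effect is much larger than $\delta$, and we suppress it by choosing signs. The error improves to $\delta^{4/3}$ while the scale grows only by a power of $1/\delta$.
\end{itemize}

Section \ref{S:2} sets up scaling limits and Section \ref{S:3} treats laminates. Theorems \ref{T:gen}(i) and \ref{T:LF} are proved in Section \ref{S:4}, the rate \eqref{rate} in Section \ref{S:5}, and \eqref{expo} in Section \ref{S:6}. The Appendix contains regularity estimates that are independent of the other proofs.

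\medskip
\noindent{\bf Notations}\quad The constants $c,C$ may change from line to line. They depend on the doubling and Poincar\'e constants, on ellipticity bounds, and on the hypotheses on $q$. We write $\|\cdot\|$ and $\<\cdot,\cdot\>$ for $L^2$ norms and inner products, $u_B$ for the mean of $u$ over $B$, and $\asymp$ for comparability. The exponent $d_0$ satisfies $V(x,R)\le C(R/r)^{d_0}V(x,r)$ for $r\le R$.

\section{General framework under conditions (U), (N) and (T)}\label{S:2}

In Sections \ref{S:2}--\ref{S:6}, $q$ satisfies (U), (N) and (T) unless stated otherwise. After increasing $t_0$, we have $\int\rho^2q_t(x,y)\,m(dy)\le Ct$ for $t\ge t_0$.

\subsection{Elliptic coefficients}

A \emph{PI space} is a complete unbounded geodesic space with a doubling measure such that $\int_B(f-f_B)^2\,dm\le Cr^2\int_B(\Lip f)^2\,dm$ for Lipschitz $f$ and balls $B$ of radius $r$. Spheres in such a space are null, since they have no density points. We use the following known facts, in which all constants depend only on the doubling and Poincar\'e constants and on $\Lambda$.

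\begin{description}
\item{(F1)} \cite{Ch,HKST} There are a measurable bundle $T^*X$, with normed fibres of dimension at most $N$, and a closed differential $\nabla:W\subset L^2\to L^2(T^*X)$. It is local, obeys the Leibniz and chain rules, has core $\Lip_c$, and $|\nabla f|=\Lip f$ a.e.\ for Lipschitz $f$. Up to a null set, $X$ is a countable union of charts, on each of which the differentials of finitely many functions in $\Lip_c$ form a basis.
\end{description}
A $\Lambda$-elliptic \emph{coefficient} is a measurable field $A$ of inner products with $\Lambda^{-1}|\xi|^2\le A(\xi,\xi)\le\Lambda|\xi|^2$. Coefficients exist because the dimension is bounded. Each defines a strongly local regular Dirichlet form $\sE_A(u,v)=\int A(\nabla u,\nabla v)\,dm$ on $W$.
\begin{description}
\item{(F2)} \cite{St} The form $\sE_A$ has a conservative continuous heat kernel $p^A$ satisfying \eqref{gauss}. Its harmonic functions satisfy the $L^2$ mean value inequality and the scale invariant H\"older estimate.
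\item{(F3)} \cite{KZ,HKST} For some $p<2$, $((u-u_B)^2)_B\le Cr^2((|\nabla u|^p)_B)^{2/p}$. Consequently, for each $u\in W$ there is $g$ with $\|g\|\le C\|\nabla u\|$ and $|u(x)-u(y)|\le\rho(x,y)(g(x)+g(y))$ a.e.
\item{(F4)} \cite[Theorem 9.6]{Ch}, \cite{Ke} A sequence of pointed PI spaces with uniform constants and $V(o_n,1)=1$ has a subsequence converging in the pointed measured Gromov--Hausdorff sense to a PI space.
\item{(F5)} (Domination principle, \cite[p.~389]{Mo}) An inequality between two strongly local regular Dirichlet forms with the same domain passes to their energy measures.
\end{description}
By (F5), $\sE_A\le\sE_B$ implies $A\le B$ a.e. Also, any strongly local Dirichlet form on $W$ that is comparable to $\|\nabla u\|^2$ equals some $\sE_A$. To see this, define $A$ on a chart by the energy densities of the coordinates $\varphi$, and apply (F5) to $u-\xi\cdot\varphi$ for rational $\xi$. By \cite[Theorem 2.2]{KoZ}, our $X$ is a PI space with $\sF=W$, and the reflected form is $\sE_{A_0}$ for a coefficient $A_0$. Thus $p^a=p^{aA_0}$.

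When $A$ is fixed, we use it for all products and norms on $T^*X$. We put $\Gamma(u)=A(\nabla u,\nabla u)$, $\sM=L^2(T^*X)$ and $\sL=\nabla^*\nabla$, and write $P_t$ and $R_\lam$ for the semigroup and resolvent. Let $\Pi$ be the orthogonal projection of $\sM$ onto the closure of $\nabla W$.

The operators with kernel $q_t$ are $Q_t=e^{-t\sL_q}$, where $\sL_q$ may have the spectral value $+\infty$. Let $R^q_\lam=(\lam+\sL_q)^{-1}$ and $\sL_q^{(t)}=(I-Q_t)/t$. Since $(1-e^{-s})^{-1}\le1+s^{-1}$,
\begin{equation}\label{yos}
0\le(\lam+\sL_q^{(t)})^{-1}-R^q_\lam\le t.
\end{equation}
The same holds for $\sL^{(t)}=(I-P_t)/t$.

Let $\sX_r$ be a maximal $r$-separated set. Let $(\varphi_z)_{z\in\sX_r}$ be a $C/r$-Lipschitz partition of unity with $\varphi_z$ supported in $B(z,2r)$. Put $u_z=u_{B(z,r)}$, $S_ru=\sum u_z\varphi_z$ and $\Var_z(u)=\min_c\int_{B(z,10r)}(u-c)^2dm$. By doubling, $V(z,r)(u_{z'}-u_z)^2\le C\Var_z(u)$ when $\rho(z,z')<5r$. Hence
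\begin{equation}\label{conv}
\int_{B(z,3r)}(u-S_ru)^2dm+V(z,r)\sup_{B(z,3r)}\big(|S_ru-u_z|^2+r^2|\nabla S_ru|^2\big)\le C\Var_z(u).
\end{equation}
Finally, set
$$\sN_r(u)=\inf_{v\in W}\big(\|u-v\|^2+r^2\|\nabla v\|^2\big),\qquad[k]_r=\sup_x\int\Big(1+\frac{\rho^2}{r^2}\Big)|k(x,y)|\,m(dy).$$

\begin{lemma}\label{L:forms}
For $u\in L^2$ and symmetric $k$,
$$\iint(u(x)-u(y))^2|k|\,dm\,dm\le C[k]_r\,\sN_r(u),\qquad\sum_{z\in\sX_r}\Var_z(u)\asymp\sN_r(u)\asymp\<u-P_{r^2}u,u\>.$$
Moreover $\<u-Q_{r^2}u,u\>\asymp\sN_r(u)$ when $r^2\ge t_0$.
\end{lemma}

\begin{proof}
For the first bound, write $u=v+(u-v)$ and apply (F3) to $v$. The Poincar\'e inequality gives $\sum\Var_z\le C\sN_r$, and the choice $v=S_ru$ gives the converse. The comparison with $P_{r^2}$ is the spectral theorem, as $s/(1+s)\asymp1-e^{-s}$. The upper bound for $Q_{r^2}$ follows from the first bound. For the lower bound, (N) gives $\<u-Q_{r^2}u,u\>\ge c\sum_{z\in\sX_{cr}}\Var_z(u)$, and $\sN_{cr}\ge c^2\sN_r$.
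\end{proof}

\subsection{Scaling limits}

Let $(X_n,o_n,m_n)\to(Z,o,m)$ as in (F4). We regard all these spaces as subsets of one proper metric space $\bZ$, with $m_n\to m$ vaguely. For functions, $w_n\to w$ means that $w_n(y_n)\to w(y)$ whenever $X_n\ni y_n\to y$, and similarly for kernels. For uniformly elliptic coefficients, $A_n\to A$ means $p^{A_n}\to p^A$. This is a form of the convergence of spectral structures of \cite{KS}.

Two cases will occur. One is the constant sequence $X_n=Z$. The other is the \emph{rescaling along $(x_n,r_n)$}, that is, $X_n=(X,\rho/r_n,m/V(x_n,r_n))$ with $o_n=x_n$. There a kernel $k_t$ becomes $V(x_n,r_n)k_{r_n^2t}$, and a $\Lambda$-elliptic coefficient remains $\Lambda$-elliptic.

\begin{lemma}\label{L:compact}
Every uniformly elliptic sequence $A_n$ has a subsequence converging to a coefficient on $Z$. If $r_n\to\infty$, a subsequence of the rescalings of $q$ converges to $p^B$ for a coefficient $B$ on $Z$.
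\end{lemma}

\begin{proof}
In both cases, Lemma \ref{L:holder} and the Arzel\`a--Ascoli theorem give a continuous subsequential limit $k$. Second moments are uniformly bounded, so no mass escapes, and $k$ is a symmetric Markov kernel. It satisfies (U) and (N) for all $t>0$, and
$$\lim_{M\to\infty}\sup_{t>0,\,x}\frac1t\int_{\{\rho>M\sqrt t\}}\rho^2k_t(x,y)\,m(dy)=0.$$
So its semigroup $K_t$ is strongly continuous. By Lemma \ref{L:forms} on $Z$, its Dirichlet form $\lim_{t\to0}t^{-1}\<u-K_tu,u\>$ has domain $W$ and is comparable to $\|\nabla u\|^2$. The display gives $t^{-1}\sup_x\int_{\{\rho>r\}}k_t\,dm\to0$ as $t\to0$, for each $r>0$. Hence the form is strongly local, and it is given by a coefficient.
\end{proof}

Convergence of kernels implies $R^n_\lam f\to R_\lam f$ and $\<f,R^n_\lam f\>\to\<f,R_\lam f\>$ for $f\in C_c(\bZ)$. By Lemma \ref{L:compact}, $A_n\to A$ is in fact equivalent to the latter convergence for $\lam=1$ and a fixed countable dense set of $f$. In particular, diagonal arguments are available.

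Call $w_n\to w$ \emph{tame} if $w_n$ and $w$ are continuous and lie in $W$, $\sup_n\|\nabla w_n\|<\infty$, and $|w_n|\le Ce^{-c\rho(o,\cdot)}$. Products of tame sequences are tame. If $A_n\to A$, then by \eqref{gauss} each \emph{resolvent sequence} $u_n=\mu R^{A_n}_\mu f$, with $f\in C_c(\bZ)$, is tame.

\begin{lemma}\label{L:local}
Let $A_n\to A$.
\begin{itemize}
\item[\rm(i)] If $u_n$ is a resolvent sequence and $w_n$ is tame, then $A_n(\nabla u_n,\nabla w_n)\,m_n\to A(\nabla u,\nabla w)\,m$ vaguely.
\item[\rm(ii)] Suppose $\theta_nA_n\to A'$. Let $\theta$ be continuous on an open set $U\subset\bZ$, and suppose $\theta_n=\theta$ on $U\cap X_n$ for large $n$. Then $A'=\theta A$ a.e.\ on $U\cap Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\sE_n=\sE_{A_n}$. First, $\sE_n(u_n,w_n)=\mu\<f-u_n,w_n\>\to\sE_A(u,w)$. Let $\varphi\in C_c(\bZ)$ and $\varphi_n=\lam R^{A_n}_\lam\varphi$. As $\lam\to\infty$, $\varphi_n$ approximates $\varphi$ in the supremum norm, uniformly in $n$. So it suffices to test against $\varphi_n$. If $w_n$ is also a resolvent sequence, each term on the right of
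$$2\int\varphi_nA_n(\nabla u_n,\nabla w_n)\,dm_n=\sE_n(u_n,\varphi_nw_n)+\sE_n(w_n,\varphi_nu_n)-\sE_n(\varphi_n,u_nw_n)$$
converges to the corresponding term on $Z$. For general tame $w_n$, use
$$\int\varphi_nA_n(\nabla u_n,\nabla w_n)\,dm_n=\sE_n(u_n,\varphi_nw_n)-\int w_nA_n(\nabla u_n,\nabla\varphi_n)\,dm_n.$$
The last integral converges by the previous case, because for large $n$ the functions $w_n$ are uniformly close to a fixed function in $C_c(\bZ)$.

(ii) Let $u_n$ and $w_n$ be resolvent sequences for $A_n$ and $\theta_nA_n$ respectively. Applying (i) to both coefficients gives $A'(\nabla u,\nabla w)=\theta A(\nabla u,\nabla w)$ on $U\cap Z$. Such $u$ and $w$ are dense in $W$.
\end{proof}

\section{Laminates on PI spaces}\label{S:3}

Fix a PI space $Z$ and a coefficient $A$ on it. We allow complex scalars in the next lemma.

\begin{lemma}\label{L:lam}
Let $f\in\Lip_c$ be real, let $F\in\sM$ vanish on $\{\nabla f=0\}$, and put $F_\omega=e^{i\omega f}F$.
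\begin{itemize}
\item[\rm(i)] $F_\omega\to0$ weakly as $\omega\to\infty$.
\item[\rm(ii)] If $F$ is pointwise parallel to $\nabla f$, there are $w_\omega\in W$ with $\|w_\omega\|+\|F_\omega-\nabla w_\omega\|\to0$.
\item[\rm(iii)] If $F\cdot\nabla f=0$, then $\Omega^{-1}\int_\Omega^{2\Omega}\|\Pi F_\omega\|^2d\omega\to0$ as $\Omega\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\nabla$ is closed, the set $\sM_0$ of compactly supported fields in the domain of $\nabla^*$ is dense in $\sM$.

(i) For $G\in\sM_0$ we have $\int e^{i\omega f}G\cdot\nabla f\,dm=(i\omega)^{-1}\int(e^{i\omega f}-1)\nabla^*G\,dm\to0$. The functions $G\cdot\nabla f$ are dense in $L^1(\{\nabla f\ne0\})$.

(ii) By density we may take $F=g\nabla f$ with $g\in\Lip_c$. Then $w_\omega=ge^{i\omega f}/(i\omega)$ works.

(iii) By density and linearity we may assume $|F|\le|\nabla f|$. Fix $M\ge1$, and let $r=M/\Omega$ and $\omega\in[\Omega,2\Omega]$. We have $\|\Pi F_\omega\|\le I_\omega+I'_\omega$, where
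$$I_\omega=\sup_{\|\nabla v\|\le1}|\<F_\omega,\nabla(v-S_rv)\>|,\qquad I'_\omega=\sup_{\|\nabla v\|\le1}|\<F_\omega,\nabla S_rv\>|.$$
For such $v$, \eqref{conv} gives $\|v-S_rv\|\le Cr$ and $\|\nabla S_rv\|\le C$. Let $G\in\sM_0$ with $\|F-G\|\le\delta$. Since $G\cdot\nabla f=(G-F)\cdot\nabla f$, integration by parts gives
$$I_\omega\le C\delta+Cr\big(\|\nabla^*G\|+\Omega\delta\|\nabla f\|_\infty\big).$$
As $\delta$ is arbitrary, $\sup_\omega I_\omega\to0$ as $\Omega\to\infty$ for each fixed $M$.

Partition $Z$ into Borel sets $U_z\subset B(z,r)$, $z\in\sX_r$. On $U_z$ we have $\nabla S_rv=\sum_{z'}(v_{z'}-v_z)\nabla\varphi_{z'}$, with boundedly many terms. Also $\sum_{z,z'}V(z,r)|v_{z'}-v_z|^2\le Cr^2$. Therefore
$$I_\omega'^2\le C\sum_{z,z'}\frac1{V(z,r)}\Big|\int_{U_z}e^{i\omega f}F\cdot r\nabla\varphi_{z'}\,dm\Big|^2.$$
For a finite measure $\nu$ on $\R$ we have $\Omega^{-1}\int_\Omega^{2\Omega}|\hat\nu|^2d\omega\le C\sum_I|\nu|(I)^2$, where $I$ runs over a partition of $\R$ into intervals of length $1/\Omega$. (Majorize $\1_{[1,2]}$ by a non-negative function whose Fourier transform is supported in $[-1,1]$.) Apply this to the image measures under $f$, and use the Cauchy--Schwarz inequality. We obtain intervals $I_z$ of length $1/\Omega$ with
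\begin{equation}\label{slab}
\frac1\Omega\int_\Omega^{2\Omega}I_\omega'^2\,d\omega\le C\sum_z\int_{U_z\cap f^{-1}(I_z)}|\nabla f|^2dm.
\end{equation}
Choose $g_z\in C^1(\R)$ with $\1_{I_z}\le g_z'\le1$ and $|g_z|\le2/\Omega$. Choose $1/r$-Lipschitz cutoffs $\zeta_z$ with $\1_{B(z,r)}\le\zeta_z\le\1_{B(z,2r)}$, and $H\in\sM_0$ with $\|H-\nabla f\|\le\delta$. Then
$$\int\zeta_zg_z'(f)\,H\cdot\nabla f\,dm=\int g_z(f)\big(\zeta_z\nabla^*H-H\cdot\nabla\zeta_z\big)dm.$$
By bounded overlap, the right side of \eqref{slab} is at most
$$C\big(\delta\|\nabla f\|+\Omega^{-1}\|\nabla^*H\|_{L^1}+M^{-1}\|H\|_{L^1}\big).$$
Let $\Omega\to\infty$, then $M\to\infty$, then $\delta\to0$.
\end{proof}

Take finitely many disjoint Borel sets $E_j$ and functions $f_j\in\Lip_c$ with $\nabla f_j\ne0$ on $E_j$. Put $f=\sum\1_{E_j}f_j$. Let $\varpi$ be the fibrewise orthogonal projection onto $\nabla f_j$ on $E_j$, and zero elsewhere. We call such $\varpi$ \emph{simple}. By (F1), every measurable field of orthogonal projections of rank at most one is an a.e.\ limit of simple ones.

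Apply Lemma \ref{L:lam} to the functions $kf_j$, $k\in\mathbb Z\setminus\{0\}$, and to a countable dense set of fields. This gives one sequence $\omega_n\to\infty$ with the following property. Let $g$ be continuous and $2\pi$-periodic with mean zero, let $g_n=g(\omega_nf)$, and let $F\in\sM$ vanish outside $\bigcup E_j$. Then, for some $w_n\in W$,
\begin{equation}\label{osc}
g_nF\to0\hbox{ weakly},\qquad\|\Pi(g_n(F-\varpi F))\|\to0,\qquad\|g_n\varpi F-\nabla w_n\|+\|w_n\|\to0.
\end{equation}
By linearity, $g$ may be different on each $E_j$.

Let $N$ bound the fibre dimensions of the limit spaces, and put $\kappa(K)=K\big(1-\sqrt{1-K^{-4}}\big)^{-N}$. Note that $\kappa(K)\to1$ as $K\downarrow1$.

\begin{proposition}\label{P:MS}
Let $A_n\to A$, and let $B$ be a coefficient on $Z$ with $K^{-1}A\le B\le KA$. Then $\theta_nA_n\to B$ for some functions $\theta_n$ with values in $[\kappa(K)^{-1},\kappa(K)]$.
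\end{proposition}

\begin{proof}
Let $\sG_\kappa$ be the set of limits of sequences $\theta_nA_n$ with $\kappa^{-1}\le\theta_n\le\kappa$. By a diagonal argument it is closed under convergence on $Z$. Convergence a.e.\ of uniformly elliptic coefficients on $Z$ implies convergence, as one sees by taking weak limits in the resolvent equation. If $A'\in\sG_\kappa$ and $\kappa'^{-1}\le\theta\le\kappa'$, then $\theta A'\in\sG_{\kappa\kappa'}$. For continuous $\theta$, extended to $\bZ$, this follows from Lemmas \ref{L:compact} and \ref{L:local}(ii). For Borel $\theta$ it follows by a.e.\ approximation.

Let $A'\in\sG_\kappa$, and use $A'$ as the inner product. Let $\varpi$ be a field of orthogonal projections of rank at most one, and let $b$ be measurable with $K^{-2}\le b\le1$. We claim that
\begin{equation}\label{rankone}
A''(\xi,\xi):=|\xi|^2-(1-b)|\varpi\xi|^2\quad\hbox{belongs to }\sG_{\kappa\kappa'},\qquad\kappa'=\big(1-\sqrt{1-K^{-4}}\big)^{-1}.
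\end{equation}
By approximation, we may assume that $\varpi$ is simple, that $b$ is constant on each $E_j$, and that $b=1$ elsewhere. Put $\theta_n=1+\sqrt{1-b^2}\cos(\omega_nf)$. Over a period, its arithmetic mean is $1$ and its harmonic mean is $b$. It suffices to show $\theta_nA'\to A''$.

Let $h\in L^2$ and $u_n=R_1^{\theta_nA'}h$. Along a subsequence, $u_n\to u$ weakly in $W$ and $\theta_n\nabla u_n\to\Sigma$ weakly in $\sM$. Then $\nabla^*\Sigma=h-u$. If $\varpi F=0$, then \eqref{osc} gives
$$\<(\theta_n-1)\nabla u_n,F\>=\<\nabla u_n,\Pi((\theta_n-1)F)\>\to0.$$
If $\varpi F=F$, then \eqref{osc} gives
$$\<\nabla u_n,F\>-\<\theta_n\nabla u_n,b^{-1}F\>=\<\theta_n\nabla u_n,(\theta_n^{-1}-b^{-1})F\>=\<h-u_n,w_n\>+o(1)\to0.$$
Hence $\Sigma=\nabla u-(1-b)\varpi\nabla u$, so $u=R_1^{A''}h$. This proves \eqref{rankone}.

Finally, $KA\in\sG_K$ and $K^{-2}(KA)\le B\le KA$. Choose a measurable basis that diagonalizes $KA$ and $B$ simultaneously. Applying \eqref{rankone} once for each basis vector turns $KA$ into $B$.
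\end{proof}

\section{The local limit theorem under the Lindeberg condition}\label{S:4}

We say that a coefficient $A$ on $X$ is \emph{$K$-close} to $q$ if $K^{-1}A_\infty\le B_\infty\le KA_\infty$ whenever the rescalings of $p^A$ and $q$ along some $(x_n,r_n)$, with $r_n\to\infty$, converge to $p^{A_\infty}$ and $p^{B_\infty}$. Inequalities between resolvents pass to limits. So if $A$ is $K$-close and $\kappa^{-1}\le\theta\le\kappa$, then $\theta A$ is $K\kappa$-close.

\begin{lemma}\label{L:onetime}
Every coefficient is $K$-close to $q$ for some $K$. If $\Delta_t(p^A,q)\le\eps$ for one $t$, and $C\eps<1$, then $A$ is $(1-C\eps)^{-1}$-close to $q$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:forms}, $K^{-1}\sL^{(t)}\le\sL_q^{(t)}\le K\sL^{(t)}$. In the first case this holds for some $K$ with $t=t_0$, and in the second case it holds with $K=(1-C\eps)^{-1}$. By \eqref{yos}, $R^q_\lam\le KR^A_{K\lam}+Kt$, and the same holds with $q$ and $A$ exchanged. After rescaling, the last term is $Kt/r_n^2\to0$. Hence $K^{-1}\sE_{A_\infty}\le\sE_{B_\infty}\le K\sE_{A_\infty}$, and (F5) applies.
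\end{proof}

Define
$$\delta_{x,r}(A)=\sum_{j\ge1}2^{-j}\Big(1\wedge V(x,r)\sup_{y,z\in B(x,jr)}|p^A_{r^2}(y,z)-q_{r^2}(y,z)|\Big).$$
A self-adjoint semigroup is determined by its value at time $1$. So, along $(x_n,r_n)$ for which both rescaled kernels converge, $\delta_{x_n,r_n}(A_n)\to0$ if and only if the two limit coefficients agree. This property is unchanged if $x_n$ is moved by $O(r_n)$.

\begin{proposition}\label{P:step}
If $A$ is $K$-close to $q$ and $K'>1$, then $\theta A$ is $K'$-close to $q$ for some $\theta$ with values in $[\kappa(K)^{-1},\kappa(K)]$.
\end{proposition}

\begin{proof}
All multipliers in this proof take values in $[\kappa(K)^{-1},\kappa(K)]$. We have $\sup_x\inf_\theta\delta_{x,r}(\theta A)\to0$ as $r\to\infty$. Indeed, a sequence $(x_n,r_n)$ violating this would contradict Lemma \ref{L:compact} and Proposition \ref{P:MS}. So we can choose $\theta_{x,r}$ with $\sup_x\delta_{x,r}(\theta_{x,r}A)\to0$. Enumerate $\sX_r=\{z_1,z_2,\dots\}$, and let $\theta_r=\theta_{z_i,r}$ on the cell $B(z_i,r)\setminus\bigcup_{j<i}B(z_j,r)$.

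We claim that $\sup_x\delta_{x,r}(\theta_rA)\to0$. Take any $(x_n,r_n)$ with $r_n\to\infty$. Along a subsequence, the rescalings of $\theta_{r_n}A$ and $q$ have limit coefficients $A'$ and $B$, and the rescaled sets $\sX_{r_n}$ converge locally to a $1$-separated set $\sX\subset Z$. Almost every $y\in Z$ lies on no unit sphere centred in $\sX$. Such a $y$ has a neighbourhood $U$ in $\bZ$ such that, for large $n$, the set $U\cap X_n$ lies in a single cell, with centre $z^{(n)}$ say. The rescalings of $\theta_{z^{(n)},r_n}A$ converge to $B$, and they agree on $U$ with those of $\theta_{r_n}A$. By Lemma \ref{L:local}(ii), $A'=B$ on $U\cap Z$. Thus $A'=B$ a.e., which proves the claim.

By (T) and \eqref{gauss}, the claim implies $\Delta_{r^2}(p^{\theta_rA},q)\to0$. Apply Lemma \ref{L:onetime} with $r$ large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:gen}(i)]
Assume (N) and (T), and let $A_0$ be $K_0$-close to $q$. Choose $K_j\downarrow1$ with $\prod_j\kappa(K_j)<\infty$. Proposition \ref{P:step} gives conductivities $a_0=1,a_1,a_2,\dots$ such that $a_jA_0$ is $K_j$-close to $q$ and $|\log(a_{j+1}/a_j)|\le\log\kappa(K_j)$. They converge uniformly to a conductivity $a$, and $aA_0$ is $K$-close for every $K>1$. By Lemma \ref{L:compact}, $\sup_x\delta_{x,r}(aA_0)\to0$. Together with (T) and \eqref{gauss}, this gives \eqref{TV} and \eqref{ratio}. Conversely, by \eqref{gauss}, \eqref{TV} implies (T) and \eqref{ratio} implies (N).
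\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:LF}]
Since \eqref{TV} implies (T), Theorems \ref{T:known} and \ref{T:gen}(i) reduce the statement to the equivalence of $({\bf L})$ and (T). By \eqref{poly}, $\bP_x(\rho(x,Y_t)\ge r)\le Ct/r^2$ for $r\ge1$. The strong Markov property then gives $c_0>0$ such that the exit times satisfy
\begin{equation}\label{exit}
\bP_x(\tau_{B(x,r)}\le c_0r^2)\le1/2\qquad\hbox{for }x\in X,\ r\ge2.
\end{equation}

Assume $({\bf L})$ and let $r=\sqrt t\ge2$. For $\eps t\le s\le t$ and $M\ge1$, (U) and a covering argument give
$$Q_s\eta_r(x)\le CM^{-2}+C(\eps,M)\sup_z(\eta_r)_{B(z,r)}.$$
As $\eta_r$ is bounded, $\ell(t):=\sup_xt^{-1}\int_0^tQ_s\eta_r(x)\,ds\to0$. Let $S$ be the sum of the lengths of the jumps longer than $r$ up to time $t$. By the L\'evy system formula, the sum of their squares has mean at most $t\ell(t)$, and $\bE_xS\le t\ell(t)/r$. The strong Markov property bounds the cross terms, so $\bE_xS^2\le t\ell(t)+2t\ell(t)^2$.

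Let $\nu$ count, up to time $t$, the successive exits from balls of radius $r$ centred at the previous exit position. By \eqref{exit}, $\nu$ has an exponential tail, uniformly in $x$ and $t$. Since $\rho(x,Y_t)\le2r(\nu+1)+S$, condition (T) follows.

Conversely, assume (T). Let $t=c_0r^2$, $M\ge8$, $B'=B(x,2r)$ and $y\in B'$. Consider the event that $Y$ leaves $B'$ before time $t$ by a jump from $B(x,r)$ of length $l>Mr$, and then stays within distance $r$ of its landing point until time $t$. On this event $\rho(y,Y_t)>l/2$. By the L\'evy system formula and \eqref{exit},
$$\bE_y\big[\rho(y,Y_t)^2;\,\rho(y,Y_t)>Mr/2\big]\ge\frac18\int_0^tQ^{B'}_s(\1_{B(x,r)}\eta_{Mr})(y)\,ds,$$
where $Q^{B'}$ is the killed semigroup. By symmetry and \eqref{exit}, the integral of the right side over $y\in B'$ is at least $\frac t{16}\int_{B(x,r)}\eta_{Mr}\,dm$. So (T) gives $\lim_M\limsup_r\sup_x(\eta_{Mr})_{B(x,r)}=0$. Covering a ball of radius $Mr$ by balls of radius $r$ with bounded overlap yields $({\bf L})$.
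\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C:green}]
By \eqref{poly} and \eqref{gauss}, $\int_0^{\eps\rho^2}(q_t+p^a_t)\,dt\le C\eps^2\rho^2/V(x,\rho)$, while $\int_0^\infty p_t^a\,dt\ge c\rho^2/V(x,\rho)$. For $t\ge\eps\rho^2$ use \eqref{ratio}.
\end{proof}

\section{Rate of convergence under condition (E$_\gamma$)}\label{S:5}

Assume now (E$_\gamma$). We fix $\Lambda$ and let $A$ be any $\Lambda$-elliptic coefficient on $X$; the constants do not depend on $A$. The notation $W_0(B)$, $\Pi_B$, $H_B$ and $\sH(B)$ is defined in the Appendix.

A quadratic form $\sD$ on $W$ is \emph{$r$-local of size $\delta$} if $\sD=\sum_z\sD_z$, where the centres $z$ are $r$-separated and $|\sD_z(u)|\le\delta\int_{B(z,4r)}\Gamma(u)\,dm$. For bounded functions $\chi$ and $\psi$, put
$$\sA_\chi(u)=\int\chi\,\Gamma(u)\,dm,\qquad\sR_\psi(u)=\|\Pi(\psi\nabla u)\|^2.$$
Let $\Pi_\lam=\nabla R_\lam\nabla^*$. Since $\<F,\Pi_\lam F\>=\sup_w\{2\<F,\nabla w\>-\|\nabla w\|^2-\lam\|w\|^2\}$, we have
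\begin{equation}\label{mass}
0\le\<F,(\Pi-\Pi_\lam)F\>\le\|\Pi F-\nabla w\|^2+\lam\|w\|^2\qquad\hbox{for all }w\in W.
\end{equation}
For $\|\vartheta\|_\infty\le1/2$ and $u=R_\lam g$, the Neumann series reads
\begin{equation}\label{neu}
\<g,R_\lam^{(1+\vartheta)A}g\>=\<g,R_\lam g\>-\sum_{j\ge0}(-1)^j\<\vartheta\nabla u,(\Pi_\lam\vartheta)^j\nabla u\>.
\end{equation}
Thus the multiplier $1+\sqrt\delta\psi+\delta\chi$ acts, to second order and for small $\lam$, like the form $\sqrt\delta\sA_\psi+\delta(\sA_\chi-\sR_\psi)$. We first realize a given local form through the second term, and then remove the first.

\subsection{The linearized problem}

\begin{lemma}\label{L:ball}
There are $L\ge4$ and $C_*$ with the following property. Let $\sD$ be $r$-local of size $1$ with centres in $B(x,R)$, where $R\ge Lr$. Then there are functions $\chi,\psi_1,\dots,\psi_N$, bounded by $C_*$ and vanishing outside $B(x,2R)$, such that $\sS:=\sD-\sA_\chi+\sum_l\sR_{\psi_l}$ satisfies
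$$|\sS(h)|\le\frac14\int_{B(x,4R)}\Gamma(h)\,dm\qquad\hbox{for all $h$ harmonic in }B(x,4R).$$
\end{lemma}

\begin{proof}
Let $C_0\ge1$ bound the overlap of the balls $B(z,4r)$, and put $C_*=2C_0$. If no $L$ works, we rescale counterexamples to $R=1$. We obtain $A_n\to A$ on $X_n\to Z$ and $r_n$-local forms $\sD_n$ with $r_n\to0$. For all admissible $\chi$ and $\psi_l$, we have $|\sS(u)|\le C\int_{B(o_n,2)}\Gamma(u)\,dm_n$.

\emph{Step 1: reduction to resolvent sequences.} Let $\tau>0$ be small. Choose successively orthonormal $h_{n,1},\dots,h_{n,k}\in\sH(B(o_n,4))$ having energy more than $\tau^2$ on $B(o_n,3)$, for as long as this is possible. By Lemma \ref{L:harm}(ii), $k\le C\tau^{-2}$, and we may assume that $k$ does not depend on $n$. The orthogonal complement changes $\sS$ by at most $C\tau$ on unit vectors. So it suffices to make the $k^2$ numbers $\sS(h_{n,i},h_{n,j})$ arbitrarily small for large $n$.

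Give $h=h_{n,i}$ mean zero on $B(o_n,4)$. Let $\zeta$ be a Lipschitz cutoff equal to $1$ on $B(o_n,3)$ and vanishing outside $B(o_n,7/2)$. By (F2), along a subsequence $\zeta h$ converges uniformly to some $f_i\in C_c(\bZ)$. The function $w=\zeta h-\mu R_\mu(\zeta h)$ satisfies $\|w\|^2\le C/\mu$, and it solves $(\mu+\sL)w=0$ weakly in $B(o_n,3)$. By Caccioppoli's inequality, its energy on $B(o_n,2)$ is at most $C/\mu$. Taking $\mu$ large, we may therefore replace $h_{n,i}$ by the resolvent sequence $u_{n,i}=\mu R_\mu f_i\to u_i$.

\emph{Step 2: the problem on $Z$.} Along a subsequence, the measures $\sum_z\sD_{n,z}(u_{n,i},u_{n,j})\delta_z$ converge weakly to measures $\nu_{ij}$ supported in the closed unit ball about $o$. By Lemma \ref{L:local}(i), $|\sum\xi_i\xi_j\nu_{ij}|\le C_0\Gamma(\sum\xi_iu_i)\,m$ for all $\xi\in\R^k$. Hence $\nu_{ij}=T(\nabla u_i,\nabla u_j)\,m$ for a measurable field of symmetric forms with $-C_0A\le T\le C_0A$ that vanishes outside this ball.

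Take a continuous $\chi$ with $0\le\chi\le C_0$, equal to $C_0$ on this ball and supported in $B(o,3/2)$. Diagonalize
$$\chi A(\xi,\xi)-T(\xi,\xi)=\sum_{l=1}^Nb_l|\varpi_l\xi|^2,\qquad0\le b_l\le2C_0.$$
Up to an arbitrarily small error on the functions $u_i$, we may assume that $\varpi_l$ is simple and that $b_l$ is constant on its sets $E_j$ and zero elsewhere. For $\psi_l=\sqrt{2b_l}\cos(\omega f)$, with $f$ the function associated with $\varpi_l$, \eqref{osc} gives
$$\sR_{\psi_l}(u_i,u_j)\to\int b_l\,\varpi_l\nabla u_i\cdot\varpi_l\nabla u_j\,dm$$
along a sequence of frequencies. Fix a large frequency. Then approximate $\psi_l$ a.e.\ by functions in $C_c(\bZ)$ that are bounded by $C_*$ and supported in $B(o,7/4)$. This makes $\nu_{ij}(Z)-\sA_\chi(u_i,u_j)+\sum_l\sR_{\psi_l}(u_i,u_j)$ as small as we wish.

\emph{Step 3: return to $X_n$.} The terms $\sA_\chi$ converge by Lemma \ref{L:local}(i). It remains to show that $\sR_\psi(u_n)\to\sR_\psi(u)$ for each resolvent sequence $u_n=\mu R_\mu f$ and $\psi=\psi_l$. By \eqref{mass}, Lemma \ref{L:harm}(iii) with a large ball, and \eqref{fried}, the form $\Pi-\Pi_\lam$ is small on fields supported in $B(o_n,2)$ when $\lam$ is small. This holds uniformly in $n$, and also on $Z$. So we may replace $\Pi$ by $\Pi_\lam$.

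Since $u_n=R_\lam(\mu f+(\lam-\mu)u_n)$, by approximation we may also assume $u_n=R_\lam g$ with $g\in C_c(\bZ)$. For small real $s$, Lemma \ref{L:local}(ii) gives $(1+s\psi)A_n\to(1+s\psi)A$. Hence the sums of the series \eqref{neu} with $\vartheta=s\psi$ converge as $n\to\infty$. Their coefficients obey a uniform geometric bound, so each coefficient converges. The coefficient of $s^2$ is $\<\psi\nabla u_n,\Pi_\lam(\psi\nabla u_n)\>$.

Thus the conclusion of the lemma holds for large $n$, a contradiction.
\end{proof}

\begin{proposition}\label{P:lin}
There is $\kappa_0$ with the following property. Let $\sD$ be $r$-local of size $1$, and let $0<\eps<1/2$. Then there are functions $\chi$ and $\Psi$, bounded by $C$, such that
$$|\sA_\Psi(u)|+\big|\sD(u)-\sA_\chi(u)+\<\Psi\nabla u,\Pi_\lam(\Psi\nabla u)\>\big|\le C\eps$$
whenever $0<\lam\le\eps^{\kappa_0}r^{-2}$, $\|\nabla u\|\le1$ and $\|\sL u\|^2\le\lam$.
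\end{proposition}

\begin{proof}
\emph{Step 1: iteration over scales.} Let $r_k=L^kr$. We define $r_k$-local forms $\sD^{(k)}$ of size $4^{-k}$, starting from $\sD^{(0)}=\sD$. Assign each centre of $\sD^{(k)}$ to a point $x\in\sX_{r_{k+1}}$ at distance less than $r_{k+1}$, and apply Lemma \ref{L:ball} to each group. We obtain functions $\chi$ bounded by $C_*4^{-k}$, functions $\psi$ bounded by $C_*2^{-k}$, and remainders $\sS_x$. Put
$$\sD^{(k+1)}(u)=\sum_x\sS_x(H_{B(x,4r_{k+1})}u).$$
This form is $r_{k+1}$-local of size $4^{-k-1}$. By \eqref{fried}, it differs from $\sum_x\sS_x(u)$ by at most $Cr_{k+1}\sqrt\lam$.

Stop at the first $k$ with $4^{-k}\le\eps$, and put $\ell=2r_k$. Let $\chi$ be the sum of all the functions $\chi$ obtained, and list the functions $\psi$ as $(\psi_j)$. Then $|\chi|+\sum_j|\psi_j|\le C$, each $\psi_j$ vanishes outside a ball $B(x_j,\ell)$, and
\begin{equation}\label{lin1}
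\Big|\sD(u)-\sA_\chi(u)+\sum_j\sR_{\psi_j}(u)\Big|\le C\eps+C\ell\sqrt\lam.
\end{equation}

\emph{Step 2: localization.} Let $s=\ell\eps^{-1/\alpha}$, with $\alpha$ from Lemma \ref{L:harm}. Any ball of radius $3s$ contains $x_j$ for at most $n_0:=C(s/r)^{d_0}$ indices $j$. Define $w_j\in W_0(B(x_j,s))$ and $F_j$, both linear in $u$, by
$$\nabla w_j=\Pi_{B(x_j,s)}(\psi_j\nabla u),\qquad F_j=\psi_j\nabla u-\nabla w_j.$$
By Lemma \ref{L:harm}(iii), $\|\Pi F_j\|\le C\eps\|\psi_j\nabla u\|$. Hence
\begin{equation}\label{lin2}
\sum_j\sR_{\psi_j}(u)=\sum_j\|\nabla w_j\|^2+O(\eps^2).
\end{equation}
For signs $\sigma_j=\pm1$, put $\Psi=\sum\sigma_j\psi_j$ and $w=\sum\sigma_jw_j$. Then $\Psi\nabla u=\nabla w+\sum\sigma_jF_j$, and
\begin{equation}\label{lin3}
\|\nabla w\|^2=\sum_j\|\nabla w_j\|^2+\sum_j\sigma_j\sY_j(u),\qquad\sY_j(u):=2\sum_{i<j}\sigma_i\<\nabla w_i,\nabla w_j\>.
\end{equation}
Whatever the order of the indices and the signs,
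\begin{equation}\label{lin4}
|\sA_{\psi_j}(u)|+|\sY_j(u)|\le Cn_0\int_{B(x_j,3s)}\Gamma(u)\,dm.
\end{equation}

\emph{Step 3: choice of signs.} Let $R=10s(n_0^3\eps^{-2})^{1/(2\alpha)}$. Split the indices into finite blocks $J_x$, $x\in\sX_R$, with $x_j\in B(x,R)$ for $j\in J_x$, and order them block by block. Fix $x$. Let $(h_i)$ be an orthonormal basis of $\sH=\sH(B(x,4R))$, and put $\nu=\sum_i\Gamma(h_i)\,m$. By Lemma \ref{L:harm}(i) and (ii),
$$\nu(B(x,3R))\le C,\qquad\nu_j:=\nu(B(x_j,3s))\le C(s/R)^{2\alpha}\quad\hbox{for }j\in J_x.$$
Regard $\Xi_j=(\sA_{\psi_j},\sY_j,\Pi F_j)$, restricted to $\sH$, as a triple of Hilbert--Schmidt operators. By \eqref{lin4}, the first two have trace norm at most $Cn_0\nu_j$. The third has squared Hilbert--Schmidt norm at most $C\eps^2\int\psi_j^2\,d\nu$. Since $\sum_{J_x}\nu_j\le Cn_0$,
$$\sum_{j\in J_x}\|\Xi_j\|_{HS}^2\le Cn_0^3(s/R)^{2\alpha}+C\eps^2\le C\eps^2.$$
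Now $\Xi_j$ depends only on the signs with smaller index. So we can choose the signs in order, making the inner product of $\sigma_j\Xi_j$ with the preceding partial sum of its block non-positive. Then $\|\sum_{J_x}\sigma_j\Xi_j\|_{HS}\le C\eps$ for every $x$.

\emph{Step 4: conclusion.} Relative to the energy on $B(x,2R)$, the three block sums are bounded by $Cn_0^2$ on all of $W$. Replace $u$ by $H_{B(x,4R)}u$, use \eqref{fried}, and sum over $x$. With $F^x=\sum_{J_x}\sigma_jF_j$, we get
$$|\sA_\Psi(u)|+\Big|\sum_j\sigma_j\sY_j(u)\Big|+\Big(\sum_x\|\Pi F^x\|^2\Big)^{1/2}\le C\eps+Cn_0^2R\sqrt\lam.$$
The quantities $\ell/r$, $s/r$, $n_0$ and $R/r$ are bounded by a fixed power of $1/\eps$. So we can fix $\kappa_0$ such that $n_0^2R\sqrt\lam\le C\eps$.

The field $F^x$ vanishes outside $B(x,2R)$. With a cutoff $\zeta_x$ for this ball in $B(x,3R)$, the Poincar\'e inequality gives, for $v\in W$,
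$$\<F^x,\nabla v\>=\<\Pi F^x,\nabla(\zeta_x(v-v_{B(x,3R)}))\>\le C\|\Pi F^x\|\,\|\nabla v\|_{L^2(B(x,3R))}.$$
Summing over $x$ gives $\|\Pi(\Psi\nabla u)-\nabla w\|\le C\eps$. By \eqref{fried}, $\lam\|w\|^2\le C\lam n_0s^2\le C\eps^2$. So \eqref{mass} yields $\<\Psi\nabla u,\Pi_\lam(\Psi\nabla u)\>=\|\nabla w\|^2+O(\eps)$. Combine this with \eqref{lin1}--\eqref{lin3}.
\end{proof}

\subsection{The Newton scheme}

Put $e_A(r)=\lam\|R^A_\lam-R^q_\lam\|_{L^2\to L^2}$ with $\lam=r^{-2}$. The function $y\mapsto e^{1-1/y}$ on $[0,1]$ extends to a function $\Phi\in C_c^\infty(\R)$. By Fourier inversion, $\|\Phi(S)-\Phi(S')\|\le C\|S-S'\|$ for self-adjoint $S$ and $S'$. Hence
\begin{equation}\label{oplip}
\|P_t-Q_t\|_{L^2\to L^2}\le Ce_A(\sqrt t).
\end{equation}

\begin{proposition}\label{P:newton}
There are $\delta_*,\kappa_1>0$ with the following property. If $r^2\ge t_0$ and $e_A(r)\le\delta\le\delta_*$, then there is $\theta$ with $|\theta-1|\le\delta^{1/3}$ such that $e_{\theta A}(R)\le\delta^{4/3}$ for all $R\ge r\delta^{-\kappa_1}$.
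\end{proposition}

\begin{proof}
Let $t=r^2$, $M=\delta^{-1/100}$, $\varrho=Mr$, $k=p_t^A-q_t$ and $T=\sL_q^{(t)}-\sL^{(t)}$. Since $k$ has integral zero in each variable,
$$\<Tu,v\>=-\frac1{2t}\iint(u(x)-u(y))(v(x)-v(y))\,k\,dm\,dm.$$
Let $\sD(u,v)$ be the part of this integral over $\{\rho\le\varrho\}$. By (E$_\gamma$) and \eqref{gauss}, $[k\1_{\{\rho>\varrho\}}]_r\le Ce^{-cM^\gamma}\le\delta^2$ when $\delta_*$ is small. Lemma \ref{L:forms} and \eqref{oplip} then give
\begin{equation}\label{new1}
|\<Tu,u\>-\sD(u)|\le C\delta^2\<\sL^{(t)}u,u\>,\qquad|\sD(u,v)|\le C\delta t^{-1}\|u\|\,\|v\|.
\end{equation}

We show that $\sD$ is local. With $S=S_\varrho$ and $z\in\sX_\varrho$, put
$$\sD_z(u)=\sD(Su,\varphi_zSu)-\tfrac12\sD((Su)^2,\varphi_z)+\sD(u+Su,\varphi_z(u-Su)).$$
The first two terms equal $-\frac1{2t}\iint_{\{\rho\le\varrho\}}\varphi_z(x)(Su(x)-Su(y))^2k\,dm\,dm$, so $\sum_z\sD_z=\sD$. The form $\sD_z$ is unchanged when a constant is added to $u$, and it involves $u$ and $Su$ only on $B(z,3\varrho)$. Normalize $u_z=0$. Then \eqref{conv} and \eqref{new1} give $|\sD_z(u)|\le C\delta t^{-1}\Var_z(u)$.

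Use the Poincar\'e inequality and regroup the terms. We find that $\sD$ is $10\varrho$-local of size $\delta_1:=C\delta M^2=C\delta^{0.98}$. By Lemma \ref{L:forms} and $\sN_\varrho\le M^2\sN_r$, also
\begin{equation}\label{new2}
|\<Tu,u\>|\le C\delta_1\<\sL^{(t)}u,u\>.
\end{equation}
Apply Proposition \ref{P:lin} to $\sD/\delta_1$ with $\eps=\delta$, and set $\theta=1+\sqrt{\delta_1}\Psi+\delta_1\chi$. Then $|\theta-1|\le\delta^{1/3}$. Choose $\kappa_1$ so that $\lam=R^{-2}$ is admissible in that proposition, and $\lam t\le\delta^4$, for all $R\ge r\delta^{-\kappa_1}$.

Let $\|f\|=1$ and $u=\sqrt\lam R^A_\lam f$. Then $\|\nabla u\|\le1$ and $\|\sL u\|^2\le\lam$. By \eqref{neu} and Proposition \ref{P:lin},
\begin{align*}
\lam\<f,(R^{\theta A}_\lam-R^A_\lam)f\>&=-\sqrt{\delta_1}\sA_\Psi(u)-\delta_1\big(\sA_\chi(u)-\<\Psi\nabla u,\Pi_\lam(\Psi\nabla u)\>\big)+O(\delta_1^{3/2})\\
&=-\sD(u)+O(\delta_1^{3/2}).
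\end{align*}
On the other hand, let $\tilde u=\sqrt\lam(\lam+\sL^{(t)})^{-1}f$. By \eqref{yos}, $\|\tilde u-u\|\le t\sqrt\lam$, so $\<\sL^{(t)}(\tilde u-u),\tilde u-u\>\le\lam t$. Expand $(\lam+\sL^{(t)}+T)^{-1}$ to first order, and use \eqref{yos}, \eqref{new1} and \eqref{new2}. This gives
$$\lam\<f,(R^q_\lam-R^A_\lam)f\>=-\<T\tilde u,\tilde u\>+O(\delta_1^2+\lam t)=-\sD(u)+O(\delta_1^2).$$
Thus $e_{\theta A}(R)\le C\delta^{1.47}\le\delta^{4/3}$.
\end{proof}

\begin{proof}[\bf Proof of \eqref{rate} in Theorem \ref{T:gen}(ii)]
Let $a_0$ be the conductivity of Theorem \ref{T:gen}(i), and choose $\Lambda$ so that $a_0A_0$ is $\Lambda/2$-elliptic. We write $e_a$ for $e_{aA_0}$. By \eqref{TV} and Schur's test, $\|P_t^{a_0}-Q_t\|_{L^2\to L^2}\to0$, so $e_{a_0}(r)\to0$. Fix a small $\delta_0$, and $r_0\ge\sqrt{t_0}$ with $e_{a_0}(r_0)\le\delta_0$. Put $\delta_{k+1}=\delta_k^{4/3}$ and $r_{k+1}=r_k\delta_k^{-\kappa_1}$.

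Proposition \ref{P:newton} gives conductivities $a_k$ with
$$|a_{k+1}/a_k-1|\le\delta_k^{1/3},\qquad e_{a_k}(R)\le\delta_k\quad\hbox{for }R\ge r_k,\ k\ge1.$$
For small $\delta_0$, all the $a_kA_0$ are $\Lambda$-elliptic. The $a_k$ converge uniformly to a conductivity $a$ with $|a/a_k-1|\le C\delta_k^{1/3}$. Since $\prod_{j\le k}\delta_j\ge\delta_k^4$, we have $r_{k+1}\le r_0\delta_k^{-4\kappa_1}$. So for $r_k\le R\le r_{k+1}$, \eqref{neu} gives
$$e_a(R)\le C\delta_k^{1/3}\le C(r_0/R)^{1/(12\kappa_1)}.$$
By \eqref{oplip}, $\|P^a_t-Q_t\|_{L^2\to L^2}\le Ct^{-\sigma_0}$ for some $\sigma_0>0$.

Let $l\ge1$, $\sqrt{t_0/t}\le\tau\le1$ and $\rho(x,y)\le l\sqrt t$. Average $q_t-p_t^a$ over $B(x,\tau\sqrt t)\times B(y,\tau\sqrt t)$ and use Lemma \ref{L:holder}. For large $t$ this gives
$$V(x,\sqrt t)\,|q_t(x,y)-p^a_t(x,y)|\le Cl^{d_0}\big(\tau^\alpha+\tau^{-d_0}t^{-\sigma_0}\big).$$
For $\rho(x,y)>l\sqrt t$, the left side is at most $Ce^{-cl^\gamma}$. Taking $l$ and $1/\tau$ to be suitable small powers of $t$, we bound it everywhere by $Ct^{-2\sigma}$ for some $\sigma>0$. The geometric mean of this bound and the one from (E$_\gamma$) and \eqref{gauss} is \eqref{rate}.
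\end{proof}

\section{Off-diagonal asymptotics under condition (E$_\gamma$)}\label{S:6}

\begin{proof}[\bf Proof of \eqref{expo} in Theorem \ref{T:gen}(ii)]
Let $\{k,k'\}=\{q,p^a\}$, in either order. Both kernels satisfy (E$_\gamma$), and \eqref{rate} implies \eqref{ratio}. By \eqref{ratio}, we may assume that $n:=\lceil\rho^2/t\rceil$ is large. Put $s=t/n$ and $\Theta=t/\rho^{2-\gamma}\ge T$. Then
$$\rho\le n\sqrt s,\qquad s\ge\Theta^2/2,\qquad(n\sqrt s)^\gamma\ge\rho^\gamma\ge\Theta n/2.$$
For large $s$, \eqref{ratio} and \eqref{gauss} give $k'_s(z,w)\ge c/V(z,\sqrt s)$ when $\rho(z,w)\le3\sqrt s$. Chaining along a geodesic yields
\begin{equation}\label{chain}
k'_{ls}(z,w)\ge e^{-C_1l}/V(z,\sqrt s)\qquad\hbox{if }l\in\mathbb N\hbox{ and }\rho(z,w)\le l\sqrt s.
\end{equation}

Let $k^{[l]}$ be the restriction of $k_s$ to the pairs with $\lceil\rho(z,w)/\sqrt s\,\rceil\vee1=l$. By (E$_\gamma$), both $V(z,\sqrt s)k^{[l]}(z,w)$ and $\int k^{[l]}(z,w)\,m(dw)$ are at most
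$$b_l:=C\exp\big(-c\,(l^2\wedge(l\sqrt s)^\gamma)\big).$$
Note that $\sum_lb_l\le C_2$ uniformly in $s\ge1$, where $C_2\ge1$. Note also that $b_l\le Ce^{-cl(l\wedge\Theta)}$ for $l\le n$.

Now $k_t(x,y)$ is the sum, over words $(l_1,\dots,l_n)\in\mathbb N^n$, of the composed kernels $k^{[l_1]}\cdots k^{[l_n]}(x,y)$. Each is at most $\prod_ib_{l_i}/V(x,\sqrt s)$. Call a set of words \emph{negligible} if the sum of $\prod_ib_{l_i}$ over it is at most $e^{-(C_1+1)n}$. By \eqref{chain}, such a set contributes at most $e^{-n}k'_t(x,y)$. The following three sets are negligible.
\begin{itemize}
\item[(a)] Words with a letter larger than $n$. Their sum is at most $CnC_2^ne^{-cn(n\wedge\Theta)}$, and $n$ and $\Theta$ are large.
\item[(b)] Words with at least $n/4$ letters larger than $L$. Their sum is at most $(2C_2)^n(\sum_{l>L}b_l)^{n/4}$, and we fix $L$ large.
\item[(c)] Given $\eps\in(0,1/8)$, words with all letters at most $n$ and $\sum_{i:\,l_i>M}l_i\ge\eps n$. Their sum is at most $e^{-K\eps n}(C_2+\sum_{M<l\le n}e^{Kl}b_l)^n$. We take $K$ large, and then $M\ge L$ and $\Theta$ large.
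\end{itemize}

Consider any other word, and put $j=\sum_{i:\,l_i>M}(l_i-1)\le\eps n$. At least $n/8$ of the pairs $(l_{2i-1},l_{2i})$ have both letters at most $L$. Mark the first $j$ of them. The \emph{pattern} of the word consists of the marked pairs, together with the positions and values of the letters larger than $M$. There are at most $2^{\eps n}(e/\eps)^{2\eps n}$ patterns.

For large $s$, \eqref{ratio}, \eqref{gauss} and \eqref{chain} give
$$\sum_{l\le M}k^{[l]}\le e^\eps k'_s,\qquad\Big(\sum_{l\le L}k^{[l]}\Big)\Big(\sum_{l\le L}k^{[l]}\Big)\le C_3k'_s,\qquad k^{[l]}\le C_3^l\,k'_{ls},$$
where $C_3$ does not depend on $\eps$ or $M$. Use the second bound for the marked pairs, the third for the letters larger than $M$, and the first at all other positions. The total time is $(n-j+j)s=t$. So the words with a given pattern contribute at most $e^{\eps n}C_3^{2\eps n}k'_t(x,y)$. Altogether,
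$$k_t(x,y)\le\big(e^{C\eps\log(1/\eps)n}+3e^{-n}\big)k'_t(x,y).$$
Since $\eps$ is arbitrary and the roles of $k$ and $k'$ can be exchanged, \eqref{expo} follows.
\end{proof}

\section{Appendix}

\subsection{Continuity of Markov kernels}

The next lemma applies to $q$, and also to $p^A$ with $t_0=0$.

\begin{lemma}\label{L:holder}
Let a symmetric Markov kernel $q$ on a PI space satisfy {\rm(U)}, {\rm(N)} and $\int\rho^2q_t\,dm\le Ct$ for $t\ge t_0$. There is $\alpha>0$ such that, for $t\ge4t_0$,
$$|q_t(x,y)-q_t(x',y)|\le\frac C{V(y,\sqrt t)}\Big(\frac{\rho(x,x')\vee\sqrt{t_0}}{\sqrt t}\Big)^\alpha,\qquad|\partial_tq_t(x,y)|\le\frac{C}{t\sqrt{V(x,\sqrt t)V(y,\sqrt t)}}.$$
\end{lemma}

\begin{proof}
For $|f|\le1$, let $\Omega(t,r)=\sup_{\rho(x,x')\le r}|Q_tf(x)-Q_tf(x')|$. As the space is geodesic, $|Q_tf(y)-Q_tf(y')|\le(1+\rho(y,y')/R)\,\Omega(t,R)$. Let $r\ge\sqrt{t_0}$, $\rho(x,x')\le r$ and $s=Cr^2$ with $C$ large. By (N), the laws $q_s(x,\cdot)\,m$ and $q_s(x',\cdot)\,m$ can be coupled so that the two points agree with probability at least $c$. Their mean distance is at most $Cr$. Hence, for a large constant $b$,
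$$\Omega(t+s,r)\le(1-c+C/b)\,\Omega(t,br)\le(1-c/2)\,\Omega(t,br).$$
Iteration gives $\Omega(t,r)\le C(r/\sqrt t)^\alpha$. Apply this to a multiple of $q_{t/2}(\cdot,y)$. The second bound follows from (U) and the spectral theorem, applied to $q_t(x,y)=\<q_s(x,\cdot),Q_{t-2s}q_s(y,\cdot)\>$ with $s=t/4$.
\end{proof}

\subsection{Harmonic functions}

Let $A$ be a coefficient on a PI space and let $B$ be a ball of radius $R$. Write $W_0(B)$ for the closure of $\Lip_c(B)$ in $W$, and $\Pi_B$ for the projection of $\sM$ onto $\nabla W_0(B)$. A function $h\in W$ is harmonic in $B$ if $\Pi_B\nabla h=0$. The harmonic replacement $H_Bu$ is the function harmonic in $B$ with $u-H_Bu\in W_0(B)$. The Poincar\'e inequality on the tripled ball gives the first of the bounds
\begin{equation}\label{fried}
\|w\|\le CR\|\nabla w\|\quad(w\in W_0(B)),\qquad\|\nabla(u-H_Bu)\|\le CR\|\sL u\|_{L^2(B)},
\end{equation}
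and the second follows from the first. Let $\sH(B)$ be the Hilbert space obtained from the functions harmonic in $B$ with the seminorm $(\int_B\Gamma(h)\,dm)^{1/2}$. Part (i) below is the classical hole-filling argument, and part (ii) is the trace argument of \cite{Li}.

\begin{lemma}\label{L:harm}
There is $\alpha>0$ such that the following hold for $s\le R$ and $B=B(x,R)$.
\begin{itemize}
\item[\rm(i)] If $h$ is harmonic in $B$, then $\int_{B(x,s)}\Gamma(h)\,dm\le C(s/R)^{2\alpha}\int_B\Gamma(h)\,dm$.
\item[\rm(ii)] Every orthonormal family in $\sH(B(x,4R))$ satisfies $\sum_i\int_{B(x,3R)}\Gamma(h_i)\,dm\le C$.
\item[\rm(iii)] If $F\in\sM$ vanishes outside $B(x,s)$, then $\|\Pi F-\Pi_BF\|\le C(s/R)^\alpha\|F\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $B'=B(x,\tau R)$ with $\tau\le1/2$. Caccioppoli's inequality, (F3) and H\"older's inequality give
$$\int_{B'}\Gamma(h)\,dm\le C\Big(\frac{m(B')}{m(B)}\Big)^{2/p-1}\int_{B'}\Gamma(h)\,dm+C\int_{B\setminus B'}\Gamma(h)\,dm.$$
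By reverse doubling, the first term on the right can be absorbed for a fixed small $\tau$. Then $\int_{B'}\Gamma(h)\,dm\le\frac C{C+1}\int_B\Gamma(h)\,dm$, and we iterate.

(ii) Give each $h_i$ mean zero on $B(x,4R)$. By the mean value and Poincar\'e inequalities, every unit linear combination $h$ of them satisfies $h^2\le CR^2/V(x,R)$ on $B(x,7R/2)$. Hence $\sum_ih_i^2$ obeys the same bound. Now sum Caccioppoli's inequality over $i$.

(iii) We have $(\Pi-\Pi_B)\nabla v=\nabla H_Bv$. So the left side is the supremum of $\<F,\nabla h\>$ over $h$ harmonic in $B$ with $\|\nabla h\|\le1$. Apply (i).
\end{proof}

\end{document}
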